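\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\wB}{\widetilde{B}}
\newcommand{\ct}{\operatorname{CT}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\res}{\operatorname{Res}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exact denominator of the Rademacher function]{The exact denominator of the Rademacher function for generalized Dedekind sums in higher dimension}
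\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chae, Jun and Lee showed that a generalized Dedekind sum of modulus $q$ in dimension $n$, multiplied by a power of $q$ and by a suitable constant, is an integer congruent modulo $q$ to the value of a Laurent polynomial. We determine all constants with this property, for every index and every dimension. They are the integer multiples of one explicit rational number, which is also the exact denominator of the associated Rademacher function. Each prime occurs in this number with exponent at most $n$. The exponent can be negative, and it can depend on the irregularity of the prime. We show that the congruence alone holds with a constant independent of the weight, and we find the best such constant. Finally we drop the coprimality hypothesis and determine the best constant for arbitrary simplicial lattice cones.
\end{abstract}

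\maketitle
\tableofcontents

\section{Introduction}

\subsection{Dedekind sums and the number $12$}
Let $s(p,q)=\sum_{k \bmod q}\wB_1(k/q)\wB_1(pk/q)$ be the classical Dedekind sum, where $(p,q)=1$. The integrality of the Rademacher function amounts to
\[
12q\,s(p,q)\in\Z,\qquad 12q\,s(p,q)\equiv p+p^{-1}\pmod q
\]
(see \cite{RG}). The moduli $3$ and $4$ show that these relations cannot both be divided by an integer greater than $1$. In this paper we find the number that takes the place of $12$ in every degree and dimension.

\subsection{Generalization in higher degree and dimension}
Fix $n\ge2$ and an index $\br=(r_1,\dots,r_n)$ of positive integers, of weight $N=r_1+\dots+r_n$. Let $q\ge1$, and let $p=(p_1,\dots,p_n)$ consist of nonzero integers prime to $q$, with $p_n=-1$. Put
\begin{equation}\label{eq:s}
s_\br(q;p)=\sum_{\substack{k\in(\Z/q\Z)^n\\ p\cdot k\equiv0}}\ \prod_{i=1}^n\wB_{r_i}\Big(\frac{k_i}q\Big),
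\qquad S_\br(q;p)=q^{N-n+1}s_\br(q;p).
\end{equation}
These sums vanish for odd $N$, so \emph{we assume throughout that $N$ is even}. Put
\begin{equation}\label{eq:f}
f_\br(p)=-\br!\sum_{\bfm}\prod_{i=1}^n\frac{B_{m_i}}{m_i!}\binom{m_i-1}{r_i-1}p_i^{m_i-r_i},
\qquad \phi_\br(q;p)=\frac{S_\br(q;p)-f_\br(p)}q .
\end{equation}
Here $\bfm$ runs over the $n$-tuples of even nonnegative integers that have sum $N$ and a zero entry. We call $\phi_\br$ the \emph{Rademacher function} of index $\br$.

\begin{defn}
A rational number $c$ is \emph{admissible} for $\br$ if, for all $(q;p)$ as above,
\[
c\,S_\br(q;p)\in\Z\qquad\text{and}\qquad c\,S_\br(q;p)\equiv c\,f_\br(p)\pmod q .
\]
\end{defn}

The congruence is between rational numbers (see \textsc{Notations}); nothing is required of the individual coefficients of $cf_\br$. Let $d_{N,n}$ be the least common denominator of the numbers $\prod_i B_{m_i}/m_i!$ with $m_1+\dots+m_n=N$. The main theorem of Chae, Jun and Lee \cite[Thm.~1.2]{CJL} states that $d_{N,n}/\br!$ is admissible.

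\subsection{Earlier work on denominators}
For $\br=(1,\dots,1)$, Zagier \cite{Za} bounded the denominators of the corresponding cotangent sums by the odd part of
\[
\kappa_n=\prod_{\ell\ \mathrm{prime}}\ell^{\lfloor n/(\ell-1)\rfloor}.
\]
Explicit bounds for sums of products of derivatives of the cotangent are given in \cite{Ba}. Smoothed sums are treated by Charollois and Dasgupta \cite{CD} and by Morain \cite{Mo}, in whose work $\kappa_n$ appears again.

For $n=2$ the congruence is due to Jun and Lee \cite{JL}, and an exact formula by continued fractions is given in \cite{LJC}. The $\ell$-adic interpolation of these two-dimensional sums is studied in \cite{RS,Ku}. O'Sullivan \cite{OS} and Bekki and Sakamoto \cite{BS} proved Duke's integrality conjecture for the related higher Rademacher symbols on $\mathrm{SL}_2(\Z)$. To our knowledge, the best constant for a general index has not been determined before.

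\subsection{Main result}
Put $\Pi=r_1\cdots r_n$. For a prime $\ell$, let $v=v_\ell$ be the $\ell$-adic valuation, and let $\bar r\in\{1,\dots,\ell-1\}$ be the residue of $r$ modulo $\ell-1$. For $I\subset\{1,\dots,n\}$ put
\[
A_I=\Big\lfloor\frac1{\ell-1}\sum_{k\notin I}\bar r_k\Big\rfloor .
\]
We write $A$, $A_i$, $A_{ij}$ when $I=\emptyset$, $\{i\}$, $\{i,j\}$. For odd $\ell$, let $\omega$ be the Teichm\"uller character and put
\begin{equation}\label{eq:w}
w=\min_{\bh}\sum_{i=1}^n\Big(\frac{h_i}{\ell-1}+v(B_{r_i,\omega^{h_i}})\Big),
\end{equation}
where $0\le h_i\le\ell-2$ and $\sum h_i\equiv0\pmod{\ell-1}$. We call $\ell$ \emph{exceptional} if it divides the numerator of $B_N/N$. In that case $\ell-1\nmid N$. For odd $\ell$ define
\begin{equation}\label{eq:eodd}
e_\ell=\begin{cases}
A&\text{if $\ell-1\mid N$},\\
\max_i\,(A_i-v(r_i))&\text{if $\ell-1\nmid N$ and $\ell$ is not exceptional},\\
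-\min(w,v(\Pi))&\text{if $\ell$ is exceptional}.
\end{cases}
\end{equation}
We shall see that $e_\ell=0$ for $\ell>N+1$. So the last line matters only for exceptional $\ell<N$, which first happens for $N=68$, $\ell=37$.

For the prime $2$, let $\nu$ be the number of $i$ with $r_i=1$, and let $\nu'=n-\nu$. Put
\[
\lambda(1)=0,\qquad \lambda(r)=r-2\ \ (r\ge3\text{ odd}),\qquad \lambda(r)=2r-3-v_2(r)\ \ (r\text{ even}).
\]
If $\nu'$ is even, put $\lambda=0$. If $\nu'$ is odd, let $\lambda$ be $\min_i\lambda(r_i)$, increased by $1$ when the minimum is attained for an even number of $i$. Define $e_2=n$ if all $r_i$ are even, and otherwise
\begin{equation}\label{eq:e2}
e_2=\max\Big\{\sum_{r_i\text{ odd}}1-\sum_{r_i\text{ even}}(r_i-2),\ \ \nu-v_2(\Pi)+\max\big(-1,\lfloor\nu'/2\rfloor-\lambda\big)\Big\}.
\end{equation}

\begin{thm}\label{thm:A}
Let $\delta_\br=\prod_\ell\ell^{e_\ell}$. For $c\in\Q$ the following are equivalent.
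\begin{enumerate}
\item[(i)] $c$ is admissible for $\br$.
\item[(ii)] $c\,\phi_\br(q;p)\in\Z[1/(p_1\cdots p_n)]$ for all $(q;p)$.
\item[(iii)] $c\in\delta_\br\Z$.
\end{enumerate}
\end{thm}

We always have $e_\ell\le n$, whatever the weight. For $\br=(7,7)$ the constant $617760$ of \cite{CJL} becomes $12/7$. For $\br=(5,5,4)$ the constant $90810720$ becomes $693$.

Much of $\delta_\br$ serves only to clear denominators common to $S_\br$ and $f_\br$. Their difference satisfies a congruence in which the loss depends on the dimension alone.

\begin{thm}\label{thm:B}
For all $\br$ and $(q;p)$,
\[
\frac{\kappa_n}{r_1\cdots r_n}\big(S_\br(q;p)-f_\br(p)\big)\equiv0\pmod q .
\]
A rational number that can replace $\kappa_n$ here for all indices of length $n$ is an integer multiple of $\kappa_n$. Moreover, for each index and each prime $\ell>n+1$ there is $(q;p)$ with $\ell\mid q$ and $v_\ell(S_\br(q;p)-f_\br(p))=v_\ell(q\,r_1\cdots r_n)$.
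\end{thm}

At the primes $\ell\le n+1$ we do not claim that Theorem \ref{thm:B} is sharp for each index separately.

The sums \eqref{eq:s} belong to the lattice cones whose proper faces are all nonsingular. In \S\ref{sec:cones} we define $S_\br(C)$ for every simplicial lattice cone $C$ of dimension $n$. Given a lattice vector $y$ at nonzero lattice distances $a_1,\dots,a_n$ from the facets, we also define a number $f_\br(C;y)$ in terms of the sums attached to the proper faces, and we put $\phi_\br(C;y)=(S_\br(C)-f_\br(C;y))/|\det C|$. These extend \eqref{eq:s} and \eqref{eq:f}. Put $E_\ell=A$ if $\ell-1\mid N$, and otherwise
\begin{equation}\label{eq:E}
E_\ell=\max\Big\{\max_i\big(A_i-v(B_{r_i,\omega^{N-r_i}})\big),\ \max_{i<j}\big(A_{ij}-v(r_ir_j)\big)\Big\}.
\end{equation}
Thus $E_2=n$. We shall see that $E_\ell=e_\ell$ for every odd $\ell$ that is not exceptional.

\begin{thm}\label{thm:C}
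Let $\Delta_\br=\prod_\ell\ell^{E_\ell}$. For $c\in\Q$ the following are equivalent.
\begin{enumerate}
\item[(i)] $c\,S_\br(C)\in\Z$ for all $C$, and $c\,S_\br(C)\equiv c\,f_\br(C;y)\pmod{\det C}$ whenever $a_1\cdots a_n$ is prime to $\det C$.
\item[(ii)] $c\,\phi_\br(C;y)\in\Z[1/(a_1\cdots a_n)]$ for all $C$ and $y$.
\item[(iii)] $c\in\Delta_\br\Z$.
\end{enumerate}
\end{thm}

Our proofs use no subdivision of cones and are independent of \cite{CJL}. We write $\phi_\br$ as a constant term in one variable, and then as an $\ell$-adically convergent sum of traces from the fields $\Q_\ell(\mu_{\ell^j})$. Expressing Dedekind sums through roots of unity, and bounding denominators through cyclotomic traces, are known ideas \cite{Ca,Za,CD,Mo}. The work lies in deciding which trace is largest and in excluding cancellation. For this we use Sinnott's method \cite{Si} for nonvanishing modulo $\ell$, and a classical bound for the index of irregularity.

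Section \ref{sec:cones} contains the definitions for cones, and \S\ref{sec:local} the $\ell$-adic estimates. In \S\ref{sec:int} we prove that $\Delta_\br$ and $\kappa_n$ suffice. Theorem \ref{thm:A} is proved in \S\ref{sec:coprime}, and the other two theorems are completed in \S\ref{sec:sharp}. Examples follow in \S\ref{sec:ex}. The two auxiliary results just mentioned are proved in the appendices.

\section*{Notations}
\begin{itemize}
\item $\br!=r_1!\cdots r_n!$ and $|\br|=r_1+\dots+r_n$.
\item $B_m$ is the Bernoulli number and $\wB_m$ the periodic Bernoulli function, with $\wB_1(0)=0$.
\item $B_{r,\omega^h}=\ell^{r-1}\sum_{k=1}^{\ell-1}\omega^h(k)\wB_r(k/\ell)$ if $\ell-1\nmid h$, and $B_{r,\omega^h}=\wB_r(0)$ otherwise.
\item For rationals, $x\equiv x'\pmod q$ means $v_\ell(x-x')\ge v_\ell(q)$ for all primes $\ell\mid q$.
\item We fix an embedding $\overline\Q\subset\overline\Q_\ell$, with $v(\ell)=1$ and $v(0)=\infty$.
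\item $K$ is a sufficiently large finite unramified extension of $\Q_\ell$, with integers $\cO$.
\item $T=z-1$, $Y=1/(z-1)$ and $\theta=z\,d/dz$. Thus $\theta Y=-Y-Y^2$.
\item $\ct$ is the constant term of a Laurent series in $t$.
\end{itemize}

\section{Lattice cones and the Rademacher function}\label{sec:cones}

\subsection{Bernoulli numbers at roots of unity}
Put $R_r(z)=\theta^{r-1}(Y+\frac12)$. This is a polynomial in $Y$ of degree $r$ with leading coefficient $\pm(r-1)!$, and it lies in $\Z[Y]$ if $r\ge2$. It satisfies $R_r(1/z)=(-1)^rR_r(z)$. For a root of unity $\zeta$ define $\beta_m(\zeta)$ by $tR_1(\zeta e^t)=\sum_{m\ge0}\beta_m(\zeta)t^m/m!$. Then
\begin{equation}\label{eq:exp}
rR_r(\zeta e^t)=r!\sum_{m\ge0}\binom{m-1}{r-1}\frac{\beta_m(\zeta)}{m!}\,t^{m-r}.
\end{equation}
In particular, for $\zeta\ne1$ we have $\beta_0(\zeta)=0$ and $\beta_r(\zeta)=rR_r(\zeta)$. The generating function of the Bernoulli polynomials gives
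\begin{equation}\label{eq:fourier}
\beta_m(\zeta)=q^{m-1}\sum_{k\bmod q}\wB_m(k/q)\zeta^k\qquad(\zeta^q=1).
\end{equation}
Hence $\beta_m(1)=\wB_m(0)$ and $\sum_{\zeta^q=1}\beta_m(\zeta)=q^m\beta_m(1)$.

Sorting the Taylor series of $R_r$ at $z=0$ by exponents modulo $g$, we get
\begin{equation}\label{eq:H}
R_r(z)=\sum_{k=0}^{g-1}z^kH_{r,g,k}(z^g),\qquad H_{r,g,k}=(k+g\theta)^{r-1}Y+\epsilon,
\end{equation}
where $\epsilon=\frac12$ if $(r,k)=(1,0)$ and $\epsilon=0$ otherwise. Note that $H_{r,g,0}=g^{r-1}R_r$. By induction on $r$,
\begin{equation}\label{eq:P}
H_{r,g,k}=Y\,P(gY)+\epsilon\quad\text{for some $P\in\Z[X]$ with $P(0)=(k-g)^{r-1}$.}
\end{equation}

\subsection{Lattice cones}
Let $C$ be the cone generated by linearly independent primitive vectors $u_1,\dots,u_n\in\Z^n$. The map $\sum x_ku_k\mapsto(e^{2\pi ix_1},\dots,e^{2\pi ix_n})$ sends $\Z^n$ onto a group $\Gamma\subset(\C^\times)^n$ of order $|\det C|$. Primitivity says that $\Gamma$ is \emph{small}: every element other than $1$ has at least two coordinates different from $1$. Conversely, every small finite group arises in this way, from the positive orthant in the lattice of all $x$ that map into it.

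Let $g_i$ be the order of the $i$-th projection of $\Gamma$. For $y=\sum x_iu_i\in\Z^n$, the integer $a_i=g_ix_i$ is the signed lattice distance of $y$ from the $i$-th facet. We assume $a_1\cdots a_n\ne0$.

\begin{defn}
For $\bfm\in\Z_{\ge0}^n$ put $S_\bfm(C)=\sum_{\gamma\in\Gamma}\prod_i\beta_{m_i}(\gamma_i)$, and put
\[
f_\br(C;y)=-\br!\sum_{\substack{|\bfm|=N\\ m_1\cdots m_n=0}}\frac{S_\bfm(C)}{\bfm!}\prod_{i=1}^n\binom{m_i-1}{r_i-1}x_i^{m_i-r_i}.
\]
\end{defn}

The $S_\bfm(C)$ are the coefficients of a symmetrized form of the Todd series used in \cite{CJL}. They are rational by Galois invariance. If $m_i=0$, only the $\gamma$ with $\gamma_i=1$ contribute, so that $S_\bfm(C)$ is a sum attached to the $i$-th facet.

The terms of \eqref{eq:exp} with $0<m<r$ vanish. So $\bfm=\br$ is the only tuple without a zero entry that contributes to the constant term below, and
\begin{equation}\label{eq:phi}
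\phi_\br(C;y)=\frac{S_\br(C)-f_\br(C;y)}{|\Gamma|}=\frac{\Pi}{|\Gamma|}\,\ct\sum_{\gamma\in\Gamma}\prod_{i=1}^nR_{r_i}(\gamma_ie^{x_it}).
\end{equation}
This is unchanged when $x$ is multiplied by a nonzero scalar.

\subsection{Cyclic cones}\label{ss:cyclic}
Let $p_1,\dots,p_n$ be nonzero integers, at least two of them prime to $q$. The group $\{(\zeta^{p_1},\dots,\zeta^{p_n}):\zeta^q=1\}$ is small of order $q$. Take $x=p/q$, so that $a_i=p_i/(p_i,q)$. By \eqref{eq:fourier}, $S_\br(C)$ is given by \eqref{eq:s}. If all $p_i$ are prime to $q$, only $\gamma=1$ contributes to $f_\br(C;y)$, and we recover \eqref{eq:f}. We therefore write $S_\br(q;p)$ and $\phi_\br(q;p)$ for all these cones. Put
\[
F(z)=\Pi\prod_iR_{r_i}(z^{p_i}),\qquad \sigma(q;p)=\sum_{\ord\zeta=q}\prod_i\beta_{r_i}(\zeta^{p_i}).
\]
Then $F(1/z)=F(z)$, and
\begin{equation}\label{eq:cyc}
S_\br(q;p)=\sum_{d\mid q}\sigma(d;p),\qquad q\,\phi_\br(q;p)=\sum_{\zeta^q=1}\ct F(\zeta e^t).
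\end{equation}
All our lower bounds for $v(c)$ come from the next lemma.

\begin{lem}\label{lem:test}
Let $c$ satisfy \textup{(i)} or \textup{(ii)} of Theorem \ref{thm:C}, and suppose that $q$ divides no $p_i$.
\begin{enumerate}
\item[(a)] If $\ell\nmid p_1\cdots p_n$, then $v(c\,\sigma(q;p))\ge0$.
\item[(b)] If $q=\ell^j$ with $j\ge2$, then $v(c\,\sigma(q;p))\ge j-1$. Of condition \textup{(i)}, only the congruence is needed here.
\end{enumerate}
If all $p_i$ are prime to $q$, it is enough that $c$ satisfy \textup{(i)} or \textup{(ii)} of Theorem \ref{thm:A}.
\end{lem}

\begin{proof}
The function $F$ is regular at the roots of unity of order $q$, so M\"obius inversion gives
\[
\sigma(q;p)=\sum_{d\mid q}\mu(q/d)S_\br(d;p)=\sum_{d\mid q}\mu(q/d)\,d\,\phi_\br(d;p).
\]
This proves (a). In (b) only $d=\ell^j$ and $d=\ell^{j-1}$ occur. For both, the $a_i$ are prime to $\ell$, so $v(c\,\phi_\br(d;p))\ge0$. Finally, $\sigma(q;p)$ depends only on $p$ modulo $q$, up to a unit factor. In the coprime case we may thus arrange that $p_n=-1$ and $\ell\nmid p_1\cdots p_n$.
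\end{proof}

\section{\texorpdfstring{$\ell$}{l}-adic estimates at roots of unity}\label{sec:local}

\subsection{Traces and constant terms}
Let $\zeta_j$ have order $\ell^j$, where $j\ge1$, and let $\tr$ be the trace from $K(\zeta_j)$ to $K$.

\begin{lem}\label{lem:trace}
Let $a,M\in\Z$ and $y\in K(\zeta_j)$. If $v(y)\ge a-M/(\ell-1)$, then
\[
v(\tr y)\ge a+j-1-\fl{M/(\ell-1)}.
\]
\end{lem}

\begin{proof}
We have $y\in\ell^a(\zeta_1-1)^{-M}\cO[\zeta_j]$, and the trace to $K(\zeta_1)$ maps $\cO[\zeta_j]$ into $\ell^{j-1}\cO[\zeta_1]$. It remains to note that $v(\tr y)$ is an integer or $\infty$.
\end{proof}

For odd $\ell$ and $0\le h\le\ell-2$, the Gauss sum $\tau_h=\sum_{a=1}^{\ell-1}\omega^{-h}(a)\zeta_1^a$ has valuation $h/(\ell-1)$ \cite[Prop.~6.13]{Wa}.

\begin{lem}\label{lem:series}
Let $G\in\cO[[T]]$. Then $\sum_{\zeta^{\ell^j}=1}G(\zeta)\in\ell^j\cO$. For odd $\ell$ we have, modulo $\ell\cO$,
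\[
\frac1\ell\sum_{\zeta^\ell=1}G(\zeta)\equiv G(1)-(\theta^{\ell-1}G)(1),\qquad
\frac1{\tau_h}\sum_{a=1}^{\ell-1}\omega^{-h}(a)G(\zeta_1^a)\equiv(\theta^hG)(1).
\]
\end{lem}

\begin{proof}
The assertions are immediate for $G=z^m$ with $m\ge0$. They extend by linearity and continuity.
\end{proof}

\begin{lem}\label{lem:ct}
For $G\in K\otimes_\cO\cO[[T]][T^{-1}]$ we have $\ct G(e^t)=-\sum_{j\ge1}\tr G(\zeta_j)$.
\end{lem}

\begin{proof}
This space is spanned by $\cO[[T]]$ and the $R_r$. Consider $\ct G(e^t)+\sum_{j\le k}\tr G(\zeta_j)$. For $G\in\cO[[T]]$ it lies in $\ell^k\cO$. For $G=rR_r$ it equals $\ell^{kr}\beta_r(1)$. In both cases it tends to $0$.
\end{proof}

The lemma applies to polynomials in $z^{\pm1}$ and functions $Y(\eta z^a)$, where $a$ and the order of the root of unity $\eta$ are prime to $\ell$. Indeed, $\eta z^a-1$ is a unit of $\cO[[T]]$ if $\eta\ne1$, and is $T$ times a unit if $\eta=1$.

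\subsection{Roots of unity of order \texorpdfstring{$\ell$}{l}}
Let $\ell$ be odd. We use the following standard facts \cite[Thms.~5.10, 5.11 and Cor.~5.13]{Wa}. The number $B_{r,\omega^h}$ vanishes if $r+h$ is odd. It has valuation $-1$ if $\ell-1\mid r+h$; for $\ell-1\nmid h$ this is seen by expanding the definition. If $j>0$ is even and $r+h\equiv j\not\equiv0\pmod{\ell-1}$, then
\begin{equation}\label{eq:kummer}
B_{r,\omega^h}/r\in\Z_\ell,\qquad B_{r,\omega^h}/r\equiv B_j/j\pmod\ell .
\end{equation}
In particular, if $\ell-1\nmid N$ and $\ell$ is not exceptional, then $v(B_{r_i,\omega^{N-r_i}})=v(r_i)$. As $A_{ij}\le A_i$, we obtain $E_\ell=e_\ell$ for all odd $\ell$ that are not exceptional. Also $E_\ell\le A\le n$ for all $\ell$, and $E_\ell=0$ for $\ell>N+1$.

For $0\le h\le\ell-2$ put $\rho_{r,h}=\sum_{a=1}^{\ell-1}\omega^{-h}(a)\beta_r(\zeta_1^a)$. By \eqref{eq:fourier}, $\rho_{r,0}=(\ell^r-1)\beta_r(1)$, and $\rho_{r,h}=\tau_hB_{r,\omega^h}$ for $h>0$. Hence $v(\rho_{r,h})=h/(\ell-1)+v(B_{r,\omega^h})$, and
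\begin{equation}\label{eq:rho}
v(\rho_{r,h})=-\frac{\bar r}{\ell-1}\ \text{ if $\ell-1\mid r+h$},\qquad v(\rho_{r,h})\ge v(r)+\frac h{\ell-1}\ \text{ otherwise.}
\end{equation}

\begin{lem}\label{lem:level1}
Let $\ell$ be odd.
\begin{enumerate}
\item[(a)] For all $p\in\Z^n$ the sum $\sum_{a=1}^{\ell-1}\prod_i\beta_{r_i}(\zeta_1^{ap_i})$ has valuation at least $w$. Equality holds for some $p$ with $\ell\nmid p_1\cdots p_n$.
\item[(b)] We have $w\ge-E_\ell$, with equality if $\ell$ is not exceptional. If $\ell-1\nmid N$, then $w\le v(B_{r_i,\omega^{N-r_i}})-A_i$ for every $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $\beta_r(\zeta_1^a)=\frac1{\ell-1}\sum_h\omega^h(a)\rho_{r,h}$ for $\ell\nmid a$, and $\beta_r(1)$ is a unit multiple of $\rho_{r,0}$. So the sum is a $\Z_\ell$-linear combination of the products $\prod_i\rho_{r_i,h_i}$ with $\ell-1\mid\sum h_i$. Conversely, multiply the sum by $\prod_i\omega^{-h_i}(p_i)$ and add over $p\in(\F_\ell^\times)^n$. The result is $(\ell-1)\prod_i\rho_{r_i,h_i}$.

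(b) Given $\bh$, let $I$ be the set of $i$ with $\ell-1\nmid r_i+h_i$. The sum in \eqref{eq:w} is an integer or $\infty$, so by \eqref{eq:rho} it is at least $\sum_{i\in I}v(r_i)-A_I$. The case $I=\emptyset$ occurs exactly when $\ell-1\mid N$, and gives the value $-A$. If $\ell-1\nmid N$, each $I=\{i\}$ occurs once. There $h_i$ is the remainder of $\sum_{k\ne i}\bar r_k$ modulo $\ell-1$, and the value is $v(B_{r_i,\omega^{N-r_i}})-A_i$. If $I\supset\{i,j\}$, the value is at least $v(r_ir_j)-A_{ij}$. The assertions follow.
\end{proof}

For $\ell>N+1$ this gives $w\ge0=v(\Pi)$, and so $e_\ell=0$.

\subsection{Arbitrary roots of unity}

\begin{lem}\label{lem:values}
Let $\ell$ be any prime and $\zeta$ a root of unity.
\begin{enumerate}
\item[(a)] If $\zeta\ne1$ and $\ell\mid g$, then $v(H_{r,g,k}(\zeta))\ge-1/(\ell-1)$.
\item[(b)] If $\zeta^\ell\ne1$, then $v(R_r(\zeta))\ge-1/(\ell-1)$.
\item[(c)] If $\ell$ is odd and $\ord\zeta$ is not a power of $\ell$, then $H_{r,g,k}(\zeta)$ and $R_r(\zeta)$ are $\ell$-integral.
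\item[(d)] In all cases $v(\beta_r(\zeta))\ge-\bar r/(\ell-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $v(Y(\zeta))\ge-1/(\ell-1)$ for $\zeta\neq1$, and $v(Y(\zeta))=0$ in case (c). So (a) and (c) follow from \eqref{eq:P}. Part (b) follows from (a) and \eqref{eq:H} with $g=\ell$. In (d) it remains to treat $\zeta^\ell=1$. For odd $\ell$ use \eqref{eq:rho}. For $\ell=2$ use $\beta_r(-1)=(2^r-1)\beta_r(1)$ and the von Staudt--Clausen theorem.
\end{proof}

\section{Integrality for arbitrary cones}\label{sec:int}

\begin{prop}\label{prop:S}
For every cone $C$ and every prime $\ell$, we have $v(S_\br(C))\ge-E_\ell$.
\end{prop}

\begin{proof}
If $\ell-1\mid N$, apply Lemma \ref{lem:values}(d) to each term. Otherwise $\ell\ge5$. Write $\gamma\in\Gamma$ as $\eta\gamma'$, where $\eta$ has order prime to $\ell$ and $\gamma'$ has order $\ell^j$. We bound the contribution of the orbit $\{\eta\gamma'^a:\ell\nmid a\}$, which is a trace to $K$.

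If $\eta\ne1$, two of its coordinates are nontrivial, say the first two. By Lemma \ref{lem:values}(c),(d), the contribution has valuation at least $v(r_1r_2)-A_{12}$. If $\eta=1$ and $j\ge2$, two coordinates of $\gamma^\ell$ are nontrivial, say the first two. Lemmas \ref{lem:values}(b),(d) and \ref{lem:trace} give the lower bound
\[
v(r_1r_2)+1-\Big\lfloor\frac{2+\sum_{k\ge3}\bar r_k}{\ell-1}\Big\rfloor\ge v(r_1r_2)-A_{12}.
\]
If $\eta=1$ and $j\le1$, apply Lemma \ref{lem:level1}.
\end{proof}

\begin{prop}\label{prop:phi}
Suppose $\ell\nmid a_1\cdots a_n$. Then $v(\phi_\br(C;y))\ge-E_\ell$. If moreover $\ell$ divides every $g_i$, then $v(\phi_\br(C;y))\ge v(\Pi)-\fl{n/(\ell-1)}$.
\end{prop}

\begin{proof}
Write $\Gamma=\Gamma_\ell\times\Gamma'$, with $\Gamma_\ell$ the Sylow $\ell$-subgroup. Replace $x$ by $|\Gamma'|x$, so that it maps into $\Gamma_\ell$, and replace each $g_i$ by its $\ell$-part. The new numbers $a_i=g_ix_i$ are again integers prime to $\ell$. Let $U=\{i:g_i>1\}$.

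Let $L$ be the set of $k\in\Z^n$ with $0\le k_i<g_i$ such that $\gamma^k=\prod_i\gamma_i^{k_i}$ equals $1$ for all $\gamma\in\Gamma_\ell$. Then $k\cdot x\in\Z$ for $k\in L$. For $\eta\in\Gamma'$ put
\[
G_\eta(z)=\sum_{k\in L}\eta^kz^{k\cdot x}\prod_{i=1}^nr_iH_{r_i,g_i,k_i}(\eta_i^{g_i}z^{a_i}).
\]
Insert \eqref{eq:H} into \eqref{eq:phi} and sum over $\Gamma_\ell$. With Lemma \ref{lem:ct} we get
\[
|\Gamma'|\,\phi_\br(C;y)=\sum_{\eta\in\Gamma'}\ct G_\eta(e^t)=-\sum_{\eta\in\Gamma'}\sum_{j\ge1}\tr G_\eta(\zeta_j).
\]
It suffices to bound $V=v(\tr G_\eta(\zeta_j))$ for each $\eta$ and $j$. By Lemma \ref{lem:values}, the $i$-th factor of each product in $G_\eta(\zeta_j)$ has valuation at least
\begin{equation}\label{eq:factors}
\begin{cases}
-\bar r_i/(\ell-1)&\text{always},\\
v(r_i)-1/(\ell-1)&\text{if $i\in U$ or $j\ge2$},\\
v(r_i)&\text{if $\eta_i\ne1$ and $\ell$ is odd}.
\end{cases}
\end{equation}
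The second line proves the second assertion. The first line proves the first assertion when $\ell-1\mid N$. Assume now that $\ell-1\nmid N$, so that $\ell\ge5$.

If $j\ge2$, Lemma \ref{lem:trace} gives $V\ge v(\Pi)+1-\fl{n/(\ell-1)}\ge v(r_1r_2)-A_{12}$. If $\eta\ne1$, it has two nontrivial coordinates $i,i'$, and $V\ge v(r_ir_{i'})-A_{ii'}$. So let $j=1$ and $\eta=1$. If $U$ is empty, Lemma \ref{lem:level1} applies. Otherwise $|U|\ge2$, because $\Gamma_\ell$ is small. Renumber so that $1,2\in U$, and $\bar r_1,\bar r_2$ are the two smallest of the $\bar r_i$ with $i\in U$.

\emph{Case $|U|\ge3$.} If some $i\in U\setminus\{1,2\}$ has $\bar r_i\ge3$, then $|U|\le\sum_{i\in U\setminus\{1,2\}}\bar r_i$, and \eqref{eq:factors} gives $V\ge v(r_1r_2)-A_{12}$. Otherwise $\bar r_1,\bar r_2\le2$, and we use the bound $V\ge v(r_1r_2)-A$. Let $b$ be the remainder of $N$ modulo $\ell-1$; it is even and positive. If $b\ge4$, then $A=A_{12}$. If $b=2$, then $A=A_1$, and $\ell$ is not exceptional by \eqref{eq:kummer}. In both cases $V\ge-E_\ell$.

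\emph{Case $|U|=2$.} The first two projections of $\Gamma_\ell$ are injective. So $\Gamma_\ell$ is cyclic of order $g=g_1=g_2$, and $L$ is defined by $a_1k_1+a_2k_2\equiv0\pmod g$. We have $G_1=\Pi\,Q(z)\prod_{i\ge3}R_{r_i}(z^{a_i})$, where
\[
Q(z)=\sum_{k\in L}z^{k\cdot x}H_{r_1,g,k_1}(z^{a_1})H_{r_2,g,k_2}(z^{a_2})\in\Z_\ell[[T]][T^{-1}].
\]
Put $M=\sum_{i\ge3}\bar r_i$. By \eqref{eq:factors}, $V\ge v(r_1r_2)-\fl{(M+2)/(\ell-1)}$. This equals $v(r_1r_2)-A_{12}$ unless $M\equiv-2$ or $-1\pmod{\ell-1}$, which we now assume. Then $r_1+r_2-2$ is congruent to $N$ or $N-1$, so it is not divisible by $\ell-1$.

Let $c_h$ be the coefficient of $T^{-h}$ in $Q$. By \eqref{eq:P}, $\ell^{h-2}\mid c_h$ for $h\ge3$. Moreover
\[
a_1a_2c_2\equiv\sum_{k\in L}k_1^{r_1-1}k_2^{r_2-1}\equiv(-a_1/a_2)^{r_2-1}\sum_{k_1=0}^{g-1}k_1^{r_1+r_2-2}\equiv0\pmod\ell .
\]
Since $\ell\ge5$, it follows that $Q(\zeta_1)-c_1/(\zeta_1-1)$ is integral. Hence
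\[
V\ge v(r_1r_2)-\fl{(M+1)/(\ell-1)}\ge v(r_1)-A_1 .
\]
The first bound suffices if $M\equiv-2$, and the second if $\ell$ is not exceptional.

Finally let $M\equiv-1$ and let $\ell$ be exceptional. Then $m=r_1+r_2-1\equiv N\pmod{\ell-1}$, so $\ell\mid B_m/m$. In the sum $Q(e^t)=g^{-1}\sum_{\gamma\in\Gamma_\ell}R_{r_1}(\gamma_1e^{a_1t/g})R_{r_2}(\gamma_2e^{a_2t/g})$, only the term $\gamma=1$ has a pole at $t=0$. So by \eqref{eq:exp}
\begin{align*}
c_1-c_2+c_3-\cdots&=\res_{t=0}Q(e^t)=\res_{t=0}R_{r_1}(e^{a_1t})R_{r_2}(e^{a_2t})\\
&=\frac{B_m}m\Big(\frac{(-a_2)^{r_1-1}}{a_1^{r_1}}+\frac{(-a_1)^{r_2-1}}{a_2^{r_2}}\Big).
\end{align*}
Thus $\ell\mid c_1$. Therefore $Q(\zeta_1)$ is integral, and $V\ge v(r_1r_2)-A_{12}$.
\end{proof}

These propositions show that (iii) implies (i) and (ii) in Theorem \ref{thm:C}. They also give the congruence of Theorem \ref{thm:B}, since there $g_i=q$ and $a_i=p_i$.

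\section{The best constant in the coprime case}\label{sec:coprime}

\subsection{Reduction to prime power moduli}
Fix $\ell$. Put $w_0=v(\Pi)$ if $\ell$ is odd, and $w_0=v(\Pi)+1-\nu$ if $\ell=2$. For $j\ge1$ put
\[
w_j=\min_{\ell\nmid p_1\cdots p_n}v(\sigma(\ell^j;p))-(j-1).
\]
For odd $\ell$ we have $w_1=w$, by Lemma \ref{lem:level1}. Lemmas \ref{lem:values}(b) and \ref{lem:trace} give
\begin{equation}\label{eq:wj}
w_j\ge v(\Pi)-\fl{n/(\ell-1)}\qquad(j\ge2).
\end{equation}

\begin{prop}\label{prop:red}
Each of the conditions \textup{(i)} and \textup{(ii)} of Theorem \ref{thm:A} holds if and only if $v(c)\ge-\min_{j\ge0}w_j$ for every prime $\ell$.
\end{prop}

\begin{proof}
Write $q=u\ell^k$ with $\ell\nmid u$. We may assume $\ell\nmid p_1\cdots p_n$, since $S_\br(q;p)$ depends only on $p$ modulo $q$ and nothing is asserted about $v(\phi_\br)$ otherwise. By \eqref{eq:cyc} and Lemma \ref{lem:ct},
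\begin{equation}\label{eq:split}
S_\br(q;p)=W+\sum_{j=0}^k\sigma(\ell^j;p),\qquad q\,\phi_\br(q;p)=W-\sum_{j>k}\sigma(\ell^j;p),
\end{equation}
where $W=\sum_{\eta^u=1,\,\eta\ne1}\sum_{\zeta^{\ell^k}=1}F(\eta\zeta)$. For these $\eta$ we have $F(\eta z)\in2^{-\nu}\Pi\,\cO[[T]]$. If $\ell=2$, then $\eta$ and $\eta^{-1}$ are distinct and contribute equally. So $v(W)\ge k+w_0$ by Lemma \ref{lem:series}. Also $v(\sigma(1;p))\ge w_1$. For odd $\ell$ this is Lemma \ref{lem:level1}(a), and for $\ell=2$ it follows from $\sigma(2;p)=\sigma(1;p)\prod_i(2^{r_i}-1)$. Now \eqref{eq:split} proves sufficiency.

Conversely, either condition gives $v(c)\ge-w_j$ for all $j\ge1$, by Lemma \ref{lem:test}. It remains to show that $v(c)\ge-w_0$. For $\ell\ge5$ use Lemma \ref{lem:test}(a) and Corollary \ref{cor:unit}. For $\ell=3$ we have $w_1=-A\le w_0$. For $\ell=2$, note that $R_r\equiv R_2=-z/(z-1)^2$ modulo $2\Z[Y]$ when $r\ge2$. So these $R_r$, and also $2R_1$, are units at a primitive cube root of unity. Hence $v(\sigma(3;p))=w_0$, and Lemma \ref{lem:test}(a) applies.
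\end{proof}

To prove Theorem \ref{thm:A}, it remains to show that $-\min_jw_j=e_\ell$. Since $\Delta_\br$ satisfies (ii), we already know that $-\min_jw_j\le E_\ell\le n$.

\subsection{Odd primes}
If $\ell$ is not exceptional, then $-w_1=E_\ell=e_\ell$ by Lemma \ref{lem:level1}, and we are done. For exceptional $\ell$ we must show that $w_j\ge\min(w_0,w_1)$ for $j\ge2$. If $n<\ell-1$, this is \eqref{eq:wj}. Otherwise it follows from \eqref{eq:wj} and the next lemma.

\begin{lem}\label{lem:irr}
If $\ell$ is exceptional and $n\ge\ell-1$, then $w\le v(\Pi)-\fl{n/(\ell-1)}$.
\end{lem}

\begin{proof}
We have $\ell\ge7$. Let $J$ be the set of even classes modulo $\ell-1$ defined in Appendix \ref{app:reg}; it contains $0$ and $2$. Given $j_1,\dots,j_n\in J$ with sum $N$, take $h_i\equiv j_i-r_i$ in \eqref{eq:w}. By \eqref{eq:kummer} and \eqref{eq:rho},
\[
(\ell-1)(w-v(\Pi))\le X:=\sum_{j_i\ne0}h_i-\sum_{j_i=0}\bar r_i .
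\]
As $w$ is an integer, it suffices to choose the $j_i$ so that $X<\ell-1-n$.

Arrange that $\bar r_1\le\dots\le\bar r_n$. Let $b$ be the remainder of $N$ modulo $\ell-1$, so $2\le b\le\ell-3$. If $\bar r_{b/2}\le2$, take $j_i=2$ for $i\le b/2$ and $j_i=0$ otherwise. Then $h_i=2-\bar r_i$ for $i\le b/2$, and $X=b-\sum\bar r_i\le b-n$.

Otherwise $\bar r_i\ge3$ for all $i\ge b/2$. By Lemma \ref{lem:reg} we can choose $j_1,j_2\in J$ with sum $N$, and $j_i=0$ for $i\ge3$. Using $n\ge\ell-1$, we get
\[
X\le2(\ell-2)-(n-2)-2\big(n+1-\max(3,b/2)\big)\le\max(6,b)-2-n<\ell-1-n.\qedhere
\]
\end{proof}

\subsection{The prime \texorpdfstring{$2$}{2}}
Let $\ell=2$. From $\sigma(2;p)=\prod_i(2^{r_i}-1)\beta_{r_i}(1)$ we see that $w_1=-n$ if all $r_i$ are even, and $w_1=\infty$ otherwise. In the first case $-\min_jw_j=n$. In the second case, formula \eqref{eq:e2} follows from the next lemma, which completes the proof of Theorem \ref{thm:A}.

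\begin{lem}\label{lem:two}
For $\ell=2$ we have
\[
w_2=\sum_{r_i\text{ even}}(r_i-2)-\sum_{r_i\text{ odd}}1,\qquad w_3=v(\Pi)-\nu-\lfloor\nu'/2\rfloor+\lambda,
\]
and $w_j\ge\min(w_0,w_3)$ for $j\ge4$.
\end{lem}

\begin{proof}
Write $G^{\pm}(z)=\frac12(G(z)\pm G(-z))$. By \eqref{eq:H},
\[
R_r^+(z)=2^{r-1}R_r(z^2),\qquad R_r^-(z)=zH_{r,2,1}(z^2).
\]

\emph{Order $4$.} Let $\iota^2=-1$. For even $r$ we have $R_r(\iota)=R_r(-\iota)=2^{r-1}R_r(-1)$, which has valuation $r-2-v(r)$. For odd $r$ we have $v(R_r(\iota))=-1$, because $2R_1(\iota e^t)=\tanh t-\iota/\cosh t$ and the Euler numbers of even index are odd. As $\sigma(4;p)=2F(\iota)$, this gives $w_2$.

\emph{Dominant parts.} Let $\zeta$ have order $2^j$ with $j\ge3$. By \eqref{eq:P}, $v(R_r^-(\zeta))=-2^{2-j}$. For $r\ge2$, Lemma \ref{lem:values}(b) shows that $R_r^+(\zeta)$ is integral, so $v(R_r(\zeta))=-2^{2-j}$ as well. On the other hand $v(R_1^+(\zeta))=-1$. Put $D_1=R_1^+$ and $D_r=R_r^-$ for $r\ge2$, and write $R_r=D_r(1+\alpha_r)$. Then $\alpha_r(-z)=-\alpha_r(z)$ and $\alpha_r(1/z)=\alpha_r(z)$. The valuations found so far give
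\begin{equation}\label{eq:alpha}
v(\alpha_r(\zeta))=\begin{cases}\lambda(r)+\frac12&\text{if $j=3$},\\ \max(r,2)-1-2^{2-j}&\text{if $j\ge4$}.\end{cases}
\end{equation}
Let $p$ have odd entries, and put $t_i=\alpha_{r_i}(\zeta^{p_i})$. The function $\prod_iD_{r_i}(z^{p_i})$ is multiplied by $(-1)^{\nu'}$ under $z\mapsto-z$. Hence
\begin{equation}\label{eq:Fplus}
v(F^+(\zeta))=v(\Pi)-\nu-2^{2-j}\nu'+v(Z),\qquad Z=\sum_{|I|\equiv\nu'\ (2)}\ \prod_{i\in I}t_i ,
\end{equation}
where $I$ runs over subsets of $\{1,\dots,n\}$. If $\nu'$ is even, $Z$ is a unit. Note that $2^{1-j}\sigma(2^j;p)$ is the average of the conjugates of $F^+(\zeta)$.

\emph{Order $8$.} Here $F^+(\zeta)$ is fixed by $\zeta\mapsto-\zeta$ and by $\zeta\mapsto\zeta^{-1}$, so it equals its average. This gives $w_3$ for even $\nu'$.

Let $\nu'$ be odd and $\lambda_0=\min_i\lambda(r_i)$. By the symmetries of $\alpha_r$ and \eqref{eq:alpha}, $t_i$ is $2^{\lambda(r_i)}\sqrt2$ times a rational $2$-adic unit. So $Z/(2^{\lambda_0}\sqrt2)$ lies in $\Z_2$, and modulo $2$ it is the number of $i$ with $\lambda(r_i)=\lambda_0$. If this number is odd, $v(Z)=\lambda_0+\frac12$. If it is even, $v(Z)\ge\lambda_0+\frac32$. In the latter case replace $p_i$ by $p_i+4$ for one such $i$. This changes the sign of $t_i$, so it changes $Z$ by $2t_i$ times a unit. Hence equality holds for one of the two choices. In all cases $\min_pv(Z)=\lambda+\frac12$, which gives $w_3$.

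\emph{Order at least $16$.} For $y\in\Q_2(\zeta+\zeta^{-1})$, the average of the conjugates has valuation at least $v(y)$. To see this, scale so that $0\le v(y)<1$ and write $y=y_0+\sum_{0<a<2^{j-2}}y_a(\zeta^a+\zeta^{-a})$ with coefficients in $\Z_2$. The average is $y_0$. Since the $\zeta^a+\zeta^{-a}$ are nonunits, $y_0$ is even if $v(y)>0$.

Apply this to $F^+(\zeta)$. For even $\nu'$, \eqref{eq:Fplus} gives $w_j\ge w_3$. For odd $\nu'$, put $\varrho=\max(2,\min_ir_i)$. Then \eqref{eq:alpha} and \eqref{eq:Fplus} give
\[
w_j-v(\Pi)+\nu\ge X:=\varrho-1-(\nu'+1)/4 .
\]
If $X>0$, the left side is at least $1$, so $w_j\ge w_0$. Suppose $X\le0$. From $\lambda(r)\le2\max(r,2)-4$ we get $\lambda\le2\varrho-3$. Therefore
\[
w_3-v(\Pi)+\nu=\lambda-(\nu'-1)/2\le2X\le X,
\]
and $w_j\ge w_3$.
\end{proof}

\begin{remark}
The same proof determines the group generated by the numbers $S_\br(q;p)$. By \eqref{eq:split} and M\"obius inversion, its generator has valuation $\min(w_0,\min_{j\ge1}(w_j+j-1))$ at $\ell$. This is $-e_\ell$ for odd $\ell$, and $\min(w_0,w_1,w_2+1,w_3+2)$ for $\ell=2$. So at odd primes the integrality of $cS_\br$ already forces the congruence.
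\end{remark}

\section{Sharpness of the other constants}\label{sec:sharp}

\begin{proof}[End of the proof of Theorem \ref{thm:B}]
First let $\ell>n+1$, so that $\ell\ge5$. Apply Corollary \ref{cor:unit} to the index $\br'=\br+(1,\ell-2,0,\dots,0)$ to obtain $k$ and $u$. Let $p\equiv(u,1,\dots,1)\pmod{3^k}$, and let $p$ vary modulo $\ell$ in $(\F_\ell^\times)^n$. By Lemma \ref{lem:series},
\begin{equation}\label{eq:new}
\frac{\sigma(3^k;p)+\sigma(3^k\ell;p)}{\ell\,\Pi}\equiv\sum_{\ord\xi=3^k}\Big[(1-\theta^{\ell-1})\prod_iR_{r_i}(z^{p_i})\Big]_{z=\xi}\pmod\ell .
\end{equation}
By the Leibniz rule, the right side is a polynomial of degree at most $\ell-1$ in $p$ modulo $\ell$. The coefficient of $p_1p_2^{\ell-2}$ is $1-\ell$ times the unit of Corollary \ref{cor:unit}. No other monomial of such degree gives the same character of $(\F_\ell^\times)^n$. So \eqref{eq:new} is a unit for some $p$, which we may normalize by $p_n=-1$. The left side of \eqref{eq:new} equals
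\[
\big(3^k\phi_\br(3^k\ell;p)-3^{k-1}\phi_\br(3^{k-1}\ell;p)\big)/\Pi .
\]
Hence one of these two values of $\phi_\br$ has valuation exactly $v(\Pi)$. This proves the last assertion.

Now suppose that $\kappa$ can replace $\kappa_n$ for all indices. We have just seen that $v(\kappa)\ge0$ for $\ell>n+1$. Let $\ell\le n+1$ and $a=\fl{n/(\ell-1)}$. By Lemma \ref{lem:test}(b), it suffices to find an index with $v(\sigma(\ell^2;p)/\Pi)=1-a$ for $p=(1,\dots,1)$. For $\ell=2$ take $\br=(2,\dots,2)$, and use $R_2(\iota)=\frac12$.

For odd $\ell$ take $1\le r_i\le\ell$ with $N=(\ell a-1)(\ell-1)$. This is possible because that number lies between $n$ and $n\ell$. The leading coefficient of $R_{r_i}$ in $Y$ is then a unit, so $v(F(\zeta_2)/\Pi)=-N/(\ell(\ell-1))=-a+1/\ell$. Thus
\[
\ell^aF(\zeta_2)/\Pi=\varepsilon(\zeta_2-1)^{\ell-1}+y,\qquad \varepsilon\in\Z_\ell^\times,\quad v(y)\ge1/(\ell-1).
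\]
The first term has trace $\varepsilon\ell(\ell-1)$, while $v(\tr y)\ge2$ by Lemma \ref{lem:trace}. This gives the required valuation.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:C}]
Let $c$ satisfy (i) or (ii). By Theorem \ref{thm:A}, $v(c)\ge e_\ell$ for all $\ell$. Two cases remain.

Let $\ell=2$ and let some $r_i$ be odd, so that at least two are odd. Take $q=4$, with $p_i=1$ for odd $r_i$ and $p_i=2$ for even $r_i$. Every factor $\beta_{r_i}(\iota^{p_i})$ has valuation $-1$, so $v(\sigma(4;p))=1-n$. Lemma \ref{lem:test}(b) gives $v(c)\ge n$.

Let $\ell$ be exceptional. We have $v(c)\ge-w\ge A_i-v(B_{r_i,\omega^{N-r_i}})$ by Lemma \ref{lem:level1}. By symmetry it remains to prove $v(c)\ge A_{12}-v(r_1r_2)$. Take $q=3^k\ell$ with $k$ large, and consider the $p$ with entries prime to $\ell$ and
\[
p\equiv(u,1,0,\dots,0)\pmod{3^k},\qquad 3\nmid u .
\]
Put $M=\sum_{i\ge3}\bar r_i$. Choose $h_i\in\{0,\dots,\ell-2\}$ with $h_1\equiv M$, $h_2=0$ and $h_i\equiv-r_i$ for $i\ge3$, modulo $\ell-1$. Then $r_1+h_1\equiv r_2\pmod2$. Let $\chi$ be a character modulo $3^k$, of order divisible by $3^{k-1}$, with $\chi(-1)=(-1)^{r_2}$. Put $\chi_1=\chi$ and $\chi_2=\chi^{-1}$, and let $\xi$ have order $3^k$. Summing over our $p$ modulo $q$, we find
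\[
\sum_p\chi(u)\prod_i\omega^{-h_i}(p_i)\,\sigma(q;p)=(\ell-1)\Lambda_1\Lambda_2\prod_{i\ge3}\rho_{r_i,h_i},
\]
where
\[
\Lambda_i=\sum_{b\in(\Z/3^k\Z)^\times}\chi_i(b)\sum_{a=1}^{\ell-1}\omega^{-h_i}(a)\,r_iR_{r_i}(\xi^b\zeta_1^a).
\]
By Lemma \ref{lem:series}, $\Lambda_i/(r_i\tau_{h_i})\equiv\sum_b\chi_i(b)R_{r_i+h_i}(\xi^b)\pmod\ell$. This is a unit by Lemma \ref{lem:sinnott}. So the sum over $p$ has valuation
\[
v(r_1r_2)+\frac{h_1-M}{\ell-1}=v(r_1r_2)-A_{12}.
\]
Some $\sigma(q;p)$ has at most this valuation, and Lemma \ref{lem:test}(a) finishes the proof.
\end{proof}

\begin{remark}
If $\Gamma$ is cyclic, there is always a $y$ with $a_1\cdots a_n$ prime to $\det C$. Indeed, for a generator $a_i$ is prime to $g_i$, and $a_i$ can be moved freely modulo $g_i$. So the full congruence modulo $q$ extends to the sums \eqref{eq:s} with $\gcd(q,p_1,\dots,p_{n-1})=1$. If $\Gamma$ is not cyclic, a small prime may divide $a_1\cdots a_n$ for every $y$. At such a prime Theorem \ref{thm:C} asserts only the integrality of $\Delta_\br S_\br(C)$.
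\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Dimensions two and three}
The table compares the constant of \cite{CJL} with the best ones.
\[
\begin{array}{c|r|r|r}
\br&d_{N,n}/\br!&\delta_\br&\Delta_\br\\ \hline
(1,1)&12&12&12\\
(3,3)&1680&84&84\\
(7,7)&617760&12/7&12/7\\
(1,1,2)&360&180&360\\
(6,4,2)&75675600&37837800&37837800\\
(5,5,4)&90810720&693&5544
\end{array}
\]
For instance, $\frac{12}7q^{13}s_{7,7}(q;p)$ is an integer congruent to $p_1^7+p_1^{-7}$ modulo $q$. For $\br=(6,4,2)$, the example worked out in \cite{CJL}, the constant can only be halved. But Theorem \ref{thm:B} shows that already $\frac12(S_\br-f_\br)\equiv0\pmod q$.

\subsection{Dedekind--Zagier sums}
For $\br=(1,\dots,1)$, Theorem \ref{thm:A} and Lemma \ref{lem:irr} give $\delta_\br=\kappa_n$. Its odd part is the bound of \cite{Za}.

\subsection{An exceptional prime}
Let $\br=(15,17,36)$ and $\ell=37$, which divides the numerator of $B_{32}$. Here $A=A_1=A_{12}=1$. So $E_{37}=1$, and the second line of \eqref{eq:eodd} would also give $1$.

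Given $\bh$ with all $r_i+h_i$ even, put $j_i=0$ if $36\mid r_i+h_i$, and $j_i=r_i+h_i$ otherwise. The sum in \eqref{eq:w} is
\[
\frac{j_1+j_2+j_3-68}{36}+\sum_{j_i\ne0}v(B_{r_i,\omega^{h_i}}).
\]
It can be negative only if $j_1+j_2+j_3=32$. When nonzero, $j_1,j_2,j_3$ are at least $16,18,38$, so one of them equals $32$. The second sum is then positive by \eqref{eq:kummer}. Thus $w\ge0$ and $e_{37}=0$. The best constant therefore does depend on irregular primes, and at such primes it can change when the coprimality hypothesis is dropped.

\appendix

\section{Nonvanishing of character sums modulo \texorpdfstring{$\ell$}{l}}
The following argument is a simple case of Sinnott's proof \cite{Si} of a theorem of Washington.

\begin{lem}\label{lem:sinnott}
Let $\ell\ge5$, and let $H\in\F_\ell[Y]$ be nonconstant with $H(1/z)=\varepsilon H(z)$, $\varepsilon=\pm1$. Let $k$ be large in terms of $\ell$ and $\deg H$. If $\xi\in\overline\F_\ell$ has order $3^k$, and $\chi:(\Z/3^k\Z)^\times\to\overline\F_\ell^\times$ is a character of order divisible by $3^{k-1}$ with $\chi(-1)=\varepsilon$, then $\sum_b\chi(b)H(\xi^b)\ne0$.
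\end{lem}

\begin{proof}
Let $s=v_3(\ell^2-1)$, and assume $3^{k-2s}>\deg H$. Suppose the sum vanishes. Raising it to the $\ell$-th power shows that it vanishes for $\chi^\ell$, and hence for every $\chi^{\ell^{2m}}$. The even integers $\ell^{2m}-1$ represent all multiples of $3^s$ modulo $3^{k-1}$. So the sum vanishes for $\chi\psi$ whenever $\psi$ has order dividing $3^{k-1-s}$, that is, whenever $\psi$ is trivial on $\pm(1+3^{k-s}\Z)$.

By orthogonality, the sum over each coset of this subgroup vanishes. The elements $b$ and $-b$ contribute equally. With $\eta=\xi^{3^{k-s}}$, it follows that the rational function
\[
\sum_{u\bmod3^s}\chi(1+3^{k-s}u)H(\eta^uz)
\]
vanishes at the $3^{k-s}$ points $\xi^b$ with $b\equiv1\pmod{3^s}$. It has a pole at $z=1$, so it is nonzero. Its degree is $3^s\deg H<3^{k-s}$, a contradiction.
\end{proof}

Each $R_r$ is nonconstant modulo $\ell$, since the coefficient of $z$ in its Taylor series is $-1$. So the lemma applies to any nonempty product of the $R_r$.

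\begin{cor}\label{cor:unit}
For $\ell\ge5$ and any index of even weight, there are $k\ge1$ and $u$ prime to $3\ell$ such that $\sigma(3^k;(u,1,\dots,1))/\Pi$ is an $\ell$-adic unit.
\end{cor}

\begin{proof}
These numbers are $\ell$-integral. Take $k$ large and $\chi$ as in the lemma, with $\varepsilon=(-1)^{r_1}$. Multiply by $\chi(u)$ and sum over $u$ modulo $3^k$. In $\overline\F_\ell$ we obtain
\[
\Big(\sum_b\chi(b)R_{r_1}(\xi^b)\Big)\Big(\sum_b\chi^{-1}(b)\prod_{i\ge2}R_{r_i}(\xi^b)\Big)\ne0.\qedhere
\]
\end{proof}

\section{Sums of two regular indices}\label{app:reg}
For $\ell\ge5$, let $J\subset2\Z/(\ell-1)\Z$ consist of $0$ and of the classes of the even $j$ with $2\le j\le\ell-3$ and $v(B_j)=0$. The class number bound in the next proof is classical; see \cite{Me}.

\begin{lem}\label{lem:reg}
Every even class modulo $\ell-1$ is a sum of two elements of $J$.
\end{lem}

\begin{proof}
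Let $i(\ell)$ be the number of even classes outside $J$. The relative class number of $\Q(\mu_\ell)$ is the positive integer $h^-=2\ell\prod_{\chi\text{ odd}}(-B_{1,\chi}/2)$ \cite[Thm.~4.17]{Wa}. Since $v(B_{1,\omega^{-1}})=-1$, \eqref{eq:kummer} shows that $\ell^{i(\ell)}$ divides $h^-$. By Parseval's identity,
\[
\sum_{\chi\text{ odd}}|B_{1,\chi}|^2=(\ell-1)\sum_{a=1}^{\ell-1}\Big(\frac a\ell-\frac12\Big)^2<\frac{(\ell-1)\ell}{12}.
\]
The inequality of arithmetic and geometric means now gives $h^-<2\ell(\ell/24)^{(\ell-1)/4}<\ell^{(\ell-1)/4}$. So $i(\ell)<(\ell-1)/4$, and $J$ contains more than half of the even classes. Hence $J$ meets $b-J$ for every even $b$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Bayad, A., {\it Dedekind sums and values of $L$-functions at positive integers}, RIMS K\^oky\^uroku {\bf 1806}.

\bibitem{BS} Bekki, H. and Sakamoto, R., {\it Harder's denominator problem for $\mathrm{SL}_2(\Z)$ and its applications}, arXiv:2403.05800.

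\bibitem{Ca} Carlitz, L., {\it Some theorems on generalized Dedekind sums}, Pacific J. Math. {\bf 3} (1953), 513--522.

\bibitem{CJL} Chae, H., Jun, B. and Lee, J., {\it An analogue of the Rademacher function for generalized Dedekind sums in higher dimension}, arXiv:1406.3563.

\bibitem{CD} Charollois, P. and Dasgupta, S., {\it Integral Eisenstein cocycles on $\mathrm{GL}_n$, I: Sczech's cocycle and $p$-adic $L$-functions of totally real fields}, arXiv:1206.3050.

\bibitem{JL} Jun, B. and Lee, J., {\it Equidistribution of generalized Dedekind sums and exponential sums}, J. Number Theory {\bf 137} (2014), 67--92.

\bibitem{Ku} Kudo, A., {\it On $p$-adic Dedekind sums (II)}, RIMS K\^oky\^uroku {\bf 759} (1991), 1--12.

\bibitem{LJC} Lee, J., Jun, B. and Chae, H., {\it Higher Hickerson formula}, arXiv:1608.02472.

\bibitem{Me} Mets\"ankyl\"a, T., {\it Class numbers and $\mu$-invariants of cyclotomic fields}, Proc. Amer. Math. Soc. {\bf 43} (1974), 299--300.

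\bibitem{Mo} Morain, P. L. L., {\it Geometric families of multiple elliptic Gamma functions and arithmetic applications, II}, arXiv:2602.06561.

\bibitem{OS} O'Sullivan, C., {\it Integrality of the higher Rademacher symbols}, arXiv:2306.08831.

\bibitem{RG} Rademacher, H. and Grosswald, E., {\it Dedekind Sums}, Carus Math. Monogr. {\bf 16}, Math. Assoc. Amer., 1972.

\bibitem{RS} Rosen, K. H. and Snyder, W. M., {\it $p$-adic Dedekind sums}, J. Reine Angew. Math. {\bf 361} (1985), 23--26.

\bibitem{Si} Sinnott, W., {\it On a theorem of L. Washington}, Ast\'erisque {\bf 147--148} (1987), 209--224.

\bibitem{Wa} Washington, L. C., {\it Introduction to Cyclotomic Fields}, 2nd ed., Grad. Texts in Math. {\bf 83}, Springer, 1997.

\bibitem{Za} Zagier, D., {\it Higher dimensional Dedekind sums}, Math. Ann. {\bf 202} (1973), 149--172.

\end{thebibliography}
\end{document}
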